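# Finite-Sample Validity of the Jackknife t-Test in Linear Regressions, up to a Bounded Number of Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When regression errors are only known to have mean zero, no test on a coefficient has both correct finite-sample level and nontrivial power. We show that this obstruction involves only a bounded number of observations. For any sample size, any design and any independent outcomes, the usual jackknife (HC3 or cluster) confidence interval meets, with at least its nominal probability, the set of coefficients obtained by moving probability mass worth $K$ observations. The number $K$ depends on the level $\alpha$ alone. Nothing is assumed about moments, leverage, cluster sizes, the number of regressors or the regression function. Under Lindeberg's condition this set is negligible compared to the standard deviation of the estimator, and the test is asymptotically valid for every sequence of designs. No test can do with $K$ much below $\log(1/\alpha)$. With $p$ nuisance regressors, Eicker–White intervals require $K$ of order exactly $\sqrt p$. We also obtain a finite-sample guarantee when regressors and errors are merely uncorrelated.

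**Keywords:** Linear regressions, jackknife, finite-sample validity, heteroskedasticity, Bahadur–Savage theorem.

## 1 Introduction

Most empirical work with the linear regression

$$y=X\beta+Z\gamma+u \tag{1.1}$$

bases inference on $\beta$ on the robust standard errors of White (1980), or on their jackknife version (MacKinnon and White, 1985). The usual justification is asymptotic. It restricts the moments of the errors, the leverage of the observations and the number of columns of $Z$.

Permutation tests offer guarantees at a fixed sample size. Building on DiCiccio and Romano (2017), D'Haultfœuille and Tuvaandorj (2024) construct a test that is exact when $X$ and $u$ are independent given $Z$. It is also asymptotically robust to heteroskedasticity when $Z$ takes few values. They leave open both the treatment of arbitrary designs and the question of finite-sample guarantees once independence fails. The second question meets a classical obstacle. By the argument of Bahadur and Savage (1956), an event too rare to appear in the sample can move $\beta$ anywhere. A test with correct level for all mean-zero errors therefore has no power.

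This paper shows that such rare events are the only obstacle, for every design, and that no new test is needed. Let $\Theta_K$ be the set of values that the coefficient can take when the population is reweighted, subject to two constraints. The total probability moved is at most that of $K$ observations, and no probability is multiplied by more than $1+K$. Let $\widehat\sigma$ be the jackknife standard error and $z_\alpha$ the upper $\alpha$ quantile of the standard normal distribution. Our main result is that

$$P\big([\widehat\beta-z_\alpha\widehat\sigma,\ \widehat\beta+z_\alpha\widehat\sigma]\cap\Theta_K\neq\emptyset\big)\ \ge\ 1-2\alpha, \tag{1.2}$$

where $K$ depends only on $\alpha$. The sole assumption is that observations, or clusters, are independent given the regressors. The interval is not widened, and there is no remainder term. Non-normality, heteroskedasticity, leverage and many covariates together cost no more than an ambiguity about $K$ observations.

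We complement (1.2) in three ways. First, we show that it is sharp. Any test with high power requires $K$ to be at least about $\log(1/\alpha)$, and the HC0, HC1 and HC2 intervals require $K$ of order $\sqrt p$, where $p$ is the number of columns of $Z$. Second, we deduce guarantees for $\beta$ itself. In particular, Lindeberg's condition alone makes the jackknife t-test and the HC3 Wald test asymptotically valid. Third, we give a test with a similar finite-sample guarantee under i.i.d. sampling when regressors and errors are only uncorrelated. This test is asymptotically equivalent to the robust t-test.

The main difficulty is that $\widehat\sigma^2$ need not be close to any constant. It may have a single degree of freedom in an arbitrarily large sample, and it may be driven by heavy-tailed outcomes that do not enter $\widehat\beta$. We write $\widehat\sigma$ as the norm of a sum of independent vectors and distinguish two cases. If these vectors are very dispersed, an anti-concentration inequality shows that $\widehat\sigma$ is rarely small. If they are not, the leave-one-out predictions cannot cancel the errors, and Stein's method applies conditionally on a few large terms. A convex program then yields a reweighting that absorbs all the approximation errors.

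**Related literature.** The closest paper is Hansen (2025). He shows that the jackknife variance estimator is never downward biased and that, with normal errors, coverage is bounded below by that of the Cauchy distribution. We obtain normal critical values without distributional assumptions. This does not follow from the sign of the bias (Remark 1). Cattaneo, Jansson and Newey (2018) show that HC3 is asymptotically conservative with many covariates, under moment and design conditions.

Existing finite-sample methods restrict the errors. The permutation tests of Lei and Bickel (2021), Guan (2024), Pouliot (2024) and Wen, Wang and Wang (2025) rely on exchangeability. Romano and Wolf (2000) and Gossner and Schlag (2013) need bounded outcomes. Derumigny, Girard and Guyonvarch (2025) widen the robust interval using known moment bounds. Berry–Esseen versions of the HC0–HC3 tests for fixed designs appear in arXiv:2612.17446. For Student's statistic, Berry–Esseen bounds are due to Bentkus and Götze (1996).

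The use of neighborhoods of a distribution to describe what can be learned nonparametrically goes back at least to Donoho (1988). The set $\Theta_K$ is a population analog of the sensitivity to dropping a few observations studied by Broderick, Giordano and Meager (2020). To our knowledge, (1.2) is new even for the sample mean.

**Organization of the paper.** Section 2 defines the test and the set $\Theta_K$. Section 3 states the results, and Section 4 concludes. Proofs are in Appendix A and technical lemmas in Appendix B.

## 2 The set-up and definition of the guarantee

### 2.1 The jackknife test

The data consist of $n$ units, which may be single observations or clusters of any size. Unit $i$ has outcomes $y_i$ and regressors $W_i=[X_i,Z_i]$. The stacked matrix $W=[X,Z]$ has full column rank, $Z$ has $p$ columns, and $\beta$ is scalar unless stated otherwise. Except in Section 3.4, we condition on $W$.

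The OLS estimator is $\widehat\beta=\sum_i w_i'y_i$, where $w=M_ZX/(X'M_ZX)$ and $M_Z$ is the residual projection of $Z$. Let $\widehat\beta_{-i}$ be the OLS estimator without unit $i$, computed with the Moore–Penrose inverse if necessary. The jackknife standard error is defined by

$$\widehat\sigma^2=\sum_{i=1}^n(\widehat\beta-\widehat\beta_{-i})^2. \tag{2.1}$$

For single observations with residuals $\widehat u_i$ and leverages $h_{ii}<1$, this is the HC3 estimator $\sum_i w_i^2\widehat u_i^2/(1-h_{ii})^2$. We use only the following structure.

**Assumption 1.**

(a) $Y_1,\dots,Y_n$ are independent, with distributions $P_1,\dots,P_n$.

(b) For some real measurable functions $f_j,f_{ij}$ and constants $c_i$,
$$\widehat\beta=\sum_j f_j(Y_j),\qquad \widehat\beta_{-i}=c_i+\sum_{j\ne i}f_{ij}(Y_j).$$

Condition (b) is automatic for OLS, with $Y_j=y_j$ and $f_j(y_j)=w_j'y_j$. It also covers weighted least squares, ridge, series and kernel estimators whose tuning does not use the outcomes. We write $\xi_j=f_j(Y_j)$.

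### 2.2 Reweighting a bounded number of observations

Let $\|Q-P\|=\sup_A|Q(A)-P(A)|$. For $K\ge0$, let $\mathcal N_K$ be the set of tuples of probability measures $(Q_1,\dots,Q_n)$ such that each $f_i$ is $Q_i$-integrable,

$$Q_i\le(1+K)P_i\ \text{ for all } i,\qquad\text{and}\qquad \sum_{i=1}^n\|Q_i-P_i\|\le K.$$

Define

$$\Theta_K=\Big\{\sum_{i=1}^n\int f_i\,dQ_i:\ (Q_1,\dots,Q_n)\in\mathcal N_K\Big\}.$$

In a regression, $\Theta_K$ collects the coefficients on $X$ in the projection of the reweighted mean of $y$ on $W$. It is an interval because $\mathcal N_K$ is convex. For the mean of an i.i.d. sample from $P$, it is the set of means of distributions $Q\le(1+K)P$ with $\|Q-P\|\le K/n$.

When the $\xi_i$ are integrable, we set $\beta=E[\widehat\beta]$, so that $\Theta_0=\{\beta\}$. This is the coefficient in (1.1) if $E[u|W]=0$. The next lemma bounds $\Theta_K$ in terms of the largest contribution of a single unit to the estimation error.

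**Lemma 2.1.** *Suppose that the $\xi_i$ are independent and integrable, and let $\Delta=E[\max_i|\xi_i-E\xi_i|]$. For $K\ge1$, $\Theta_K\subset[\beta-6K\Delta,\ \beta+6K\Delta]$.*

With bounded errors and weights of order $1/n$, $\Delta$ is $O(1/n)$, whereas the standard deviation of $\widehat\beta$ is typically of order $n^{-1/2}$.

## 3 Statistical properties of the test

### 3.1 Finite-sample validity

**Theorem 3.1 (Finite-sample validity).** *There is an absolute constant $C$ with the following property. Suppose that Assumption 1 holds, $0<\alpha\le0.15$ and $K\ge K_\alpha\equiv C\alpha^{-2}\log(2/\alpha)$. Then there exist nonrandom $\beta^-,\beta^+\in\Theta_K$ such that*

$$P(\widehat\beta-z_\alpha\widehat\sigma>\beta^+)\le\alpha,\qquad P(\widehat\beta+z_\alpha\widehat\sigma<\beta^-)\le\alpha. \tag{3.1}$$

*In particular, (1.2) holds.*

Thus the one-sided jackknife test of $\beta\le\beta_0$ has level $\alpha$, at every sample size, for the hypothesis $\sup\Theta_K\le\beta_0$. A rejection is evidence that the coefficient exceeds $\beta_0$ in some population that differs from the true one by at most $K$ observations. When the $\xi_i$ are integrable, Lemma 2.1 shows that the interval lies within $6K_\alpha\Delta$ of $\beta$ with probability at least $1-2\alpha$.

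The proof rests on the following inequality, whose constant does not depend on the functions $f_{ij}$. We write $\bar\Phi=1-\Phi$ for the standard normal tail.

**Lemma 3.2 (Design-free Berry–Esseen bound).** *Suppose that Assumption 1 holds. Let $\omega_j$ be a nondecreasing 1-Lipschitz function of $\xi_j$, with $E\omega_j=0$, $|\omega_j|\le\tau$ and $\sum_jE\omega_j^2=1$. Let $S=\sum_j\omega_j$ and $J=\sum_jJ_j$, where $J_j\ge0$ is a function of $Y_j$. For an absolute constant $C_1\ge1$:*

*(a) if $z\ge1$, $\alpha=\bar\Phi(z)$ and $b\in[0,1]$, then*
$$P(S+J>z\widehat\sigma+b)\le\max\{\alpha/2,\ \bar\Phi(z+b)\}+C_1(z\tau/\alpha+EJ);$$

*(b) if $0<\varepsilon<1$, then $P(\widehat\sigma^2\le1-\varepsilon)\le C_1(\tau/\varepsilon)^{1/2}$.*

**Remark 1.** Additivity of $\widehat\beta_{-i}$ is essential. Let the $\xi_i$ be independent Rademacher variables and $\widehat\beta_{-i}=\sum_{j\neq i}\xi_j+\prod_{j\ne i}\xi_j$. Then $E\widehat\sigma^2=2\operatorname{Var}(\widehat\beta)$, yet $\widehat\sigma=0$ with probability $1/2$.

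### 3.2 Sharpness

We first show that some tolerance is unavoidable. Consider single observations, and let $\mathcal P$ be the set of distributions satisfying (1.1) with independent mean-zero errors.

**Theorem 3.3 (Lower bounds on $K$).**

*(a) Fix a design for which $m$ of the weights $w_i$ are nonzero, and let $K<m$. Suppose that a test $\phi$ satisfies $E\phi\le\alpha$ for all distributions in $\mathcal P$ with $\sup\Theta_K\le\beta_0$. Then $E\phi\le\alpha(1-K/m)^{-m}$ for every distribution in $\mathcal P$.*

*(b) There is an absolute constant $c>0$ such that, for all sufficiently small $\alpha$, (3.1) holds for all designs and distributions only if $K\ge c/\alpha$.*

For $K=0$, part (a) is the Bahadur–Savage theorem, and the proof follows their idea. A related bound for location parameters appears in arXiv:2612.40279. For large $m$, power cannot much exceed $\alpha e^K$, however distant the alternative. At a fixed level, the jackknife is thus optimal among all tests up to a constant factor in $K$.

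Next, we consider the other usual standard errors. Let $\widehat\sigma_0^2=\sum_i(w_i'\widehat u_i)^2$ be the Eicker–White estimator, or its cluster version. For single observations, let $\widehat\sigma_\delta^2=\sum_iw_i^2\widehat u_i^2/(1-h_{ii})^\delta$. The cases $\delta=0,1,2$ are HC0, HC2 and HC3.

**Theorem 3.4 (Eicker–White standard errors).** *Let $0<\alpha\le0.15$.*

*(a) There is a constant $C_\alpha$ such that, for every design and all independent units, (3.1) holds with $\widehat\sigma_0$ in place of $\widehat\sigma$ whenever $K\ge C_\alpha\sqrt{p+1}$.*

*(b) For each $\delta\in[0,2)$ there is $c>0$ such that, for all large $p$, some design and some distribution in $\mathcal P$ satisfy*
$$P(\widehat\beta-z_\alpha\widehat\sigma_\delta>\sup\Theta_K)>\alpha\quad\text{for all }K\le c\sqrt p.$$
*The same holds for HC1.*

Hence $\delta=2$ is the smallest leverage correction in this family whose guarantee does not deteriorate with $p$.

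### 3.3 Validity for the coefficient itself

Suppose that $\sigma^2=\operatorname{Var}(\widehat\beta)\in(0,\infty)$, and let $x_i=(\xi_i-E\xi_i)/\sigma$. Define

$$\Lambda(t)=\sum_iE[x_i^2\,1(|x_i|>t)],\qquad\rho=\inf_{t>0}\{t+\Lambda(t)/t\}.$$

Along a sequence of models, Lindeberg's condition is equivalent to $\rho\to0$. Since $\Delta\le\rho\sigma$, it implies that $\Theta_K$ has length $o(\sigma)$ for fixed $K$.

**Corollary 3.5.** *Under Assumption 1, for $0<\alpha\le0.15$, $0<\varepsilon<1$ and an absolute constant $C$,*

$$P(\widehat\beta-z_\alpha\widehat\sigma>\beta)\le\alpha+Cz_\alpha\rho/\alpha,\qquad P\big(\widehat\sigma^2\le(1-\varepsilon)\sigma^2\big)\le C(\rho/\varepsilon)^{1/2}.$$

*The first bound also holds for the other tail.*

The condition that validates the infeasible z-test therefore validates the jackknife t-test, even with one residual degree of freedom. With bounded errors, balanced weights and $\sigma$ of order $n^{-1/2}$, the excess rejection probability is $O(n^{-1/2})$, whatever the number of regressors.

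The conclusion extends to a subvector $\beta\in\mathbb R^k$ with $k$ fixed. Consider single observations with $h_{ii}<1$, and write $\widehat\beta=\sum_iw_iy_i$ with $w_i\in\mathbb R^k$. Let $\widehat V=\sum_iw_iw_i'\widehat u_i^2/(1-h_{ii})^2$.

**Corollary 3.6 (Subvector inference).** *Suppose that the $y_i$ are independent, that $V=\operatorname{Var}(\widehat\beta)$ is finite and nonsingular, and that the vectors $V^{-1/2}w_i(y_i-Ey_i)$ satisfy Lindeberg's condition. Then, for any sequence of designs,*
$$\lambda_{\min}(V^{-1/2}\widehat VV^{-1/2})\ge1-o_p(1).$$
*The Wald test on $\beta=E\widehat\beta$ with $\chi^2_k$ critical values has asymptotic size at most its nominal level.*

**Remark 2.** Unlike Corollary 3.5, Corollary 3.6 does not extend to arbitrary clusters. Take two independent copies of the design in Appendix A.5, part (b), with normal errors, and let cluster $i$ contain observation $i$ of each copy. The vectors $\widehat\beta-\widehat\beta_{-i}\in\mathbb R^2$ are then all proportional, so the jackknife covariance matrix is always singular.

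### 3.4 Finite-sample validity under weaker exogeneity conditions

Now let $(y_i,W_i)$ be i.i.d. observations with finite second moments, where $W_i\in\mathbb R^{p+1}$. Suppose that $\Sigma=E[W_iW_i']$ is nonsingular and that (1.1) holds with only $E[W_iu_i]=0$. This condition is implied by the exogeneity condition of D'Haultfœuille and Tuvaandorj (2024), and $Z_i$ may be continuous.

OLS is then biased, so we work with an exact moment condition instead. Split the sample into $G$ blocks of size $m\ge p+1$, with data matrices $y^g$ and $W^g=[X^g,Z^g]$, and let

$$\xi_g(b)=\det\big(W^{g\prime}[\,y^g-X^gb,\ Z^g\,]\big),\qquad T(b)=\frac{\sum_g\xi_g(b)}{(\sum_g\xi_g(b)^2)^{1/2}}.$$

By Cramer's rule, $\xi_g(b)=\det(W^{g\prime}W^g)(\widehat\beta_g-b)$ whenever the block estimator $\widehat\beta_g$ exists. That determinant weights remove the bias of least squares is known (Dereziński, Warmuth and Hsu, 2022). Let $\psi_i$ be the first coordinate of $\Sigma^{-1}W_iu_i$.

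**Theorem 3.7 (Weak exogeneity).**

*(a) We have $E\xi_g(\beta)=0$, and Theorem 3.1 applies to $\sum_g\xi_g(\beta)$ with the blocks as units. In particular, for $0<\alpha\le0.15$,*
$$P\Big(\Big|\sum_g\xi_g(\beta)\Big|>z_\alpha\Big(\sum_g\xi_g(\beta)^2\Big)^{1/2}+6K_\alpha E\max_g|\xi_g(\beta)|\Big)\le2\alpha .$$

*(b) Fix a distribution with finite fourth moments and $E\psi_i^2>0$, and let $m,G\to\infty$ with $n=mG$. Then, for every $h\in\mathbb R$,*
$$T(\beta-hn^{-1/2})=(E\psi_1^2)^{-1/2}\Big(n^{-1/2}\sum_i\psi_i+h\Big)+o_p(1).$$

The expansion in (b) is that of the robust t-statistic, so no local power is lost. The tolerance in (a) is measured in blocks, whose size may grow arbitrarily slowly.

**Remark 3.** One may reject only when both one of the tests above and a permutation test reject. The resulting test keeps the level of the permutation test under independence, with no tolerance, and keeps the guarantees of this section otherwise.

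## 4 Conclusion

The jackknife t-test is valid in finite samples for every design and every distribution, once the coefficient is understood up to a reweighting of a bounded number of observations. No test can dispense with such a tolerance, and the other usual robust standard errors need one that grows with the number of regressors.

The results have limits. The constant from our proof is far too large for numerical use, and the best order of $K_\alpha$ is only known to lie between $\alpha^{-1}$ and $\alpha^{-2}\log(1/\alpha)$. When a few units determine $\widehat\beta$, the set $\Theta_K$ is wide and the guarantee says little. The jackknife can also be conservative under high leverage. Finally, our result for joint hypotheses is asymptotic, and a version of Theorem 3.1 for the Wald ellipsoid remains open.

## A Proofs

### A.1 Notation

The letter $C$ denotes absolute constants that may change from line to line, and $x_+=\max(x,0)$. Vectors carry the Euclidean norm. We use the elementary bounds $\bar\Phi(z)\le e^{-z^2/2}$ and

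$$\bar\Phi(z+b)\le\bar\Phi(z)\,e^{-zb-b^2/2},\qquad z,b\ge0. \tag{A.1}$$

Note that $z_\alpha\ge1$ when $\alpha\le0.15$.

### A.2 Lemma 2.1

We may assume that $E\xi_i=0$ and $\Delta>0$. Let $t=2\Delta$, so that $P(\max_i|\xi_i|\le t)\ge1/2$. Considering the first index at which $|\xi_i|>t$ gives

$$\Delta\ge\sum_iE[|\xi_i|1(|\xi_i|>t)]\,P\big(\max_{j<i}|\xi_j|\le t\big)\ge\frac12\sum_iE[|\xi_i|1(|\xi_i|>t)].$$

The densities $q_i=dQ_i/dP_i$ satisfy $|q_i-1|\le K$ and $\sum_iE|q_i-1|\le2K$. Hence

$$\Big|\sum_iE[(q_i-1)\xi_i]\Big|\le2Kt+K\sum_iE[|\xi_i|1(|\xi_i|>t)]\le6K\Delta.\qquad\square$$

### A.3 Theorem 3.1

It suffices to construct $\beta^+$, since changing all signs then gives $\beta^-$. An interval that misses the segment between $\beta^-$ and $\beta^+$ lies above both points or below both, so (3.1) implies (1.2). Let $z=z_\alpha$, $\lambda=\log(2/\alpha)$ and $K\ge12C_1\lambda/\alpha^2$.

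Suppose first that $E(\xi_i)_+=\infty$ for some $i$. Condition each $P_j$ on $\xi_j$ lying in a bounded interval of probability at least $1-1/(2n)$. This gives an element of $\mathcal N_K$. Letting the upper end of the $i$th interval grow shows that $\Theta_K$ is unbounded above, and any large enough $\beta^+$ works. From now on, $E(\xi_i)_+<\infty$ for all $i$.

**Step 1: Construction of $\beta^+$.** In the spirit of Rockafellar and Uryasev (2000), we minimize over $\tau\ge0$ and $\ell\in\mathbb R^n$ the finite convex function

$$H(\tau,\ell)=K\tau+\sum_i\big\{E\max(\xi_i,\ell_i)+K\,E(\xi_i-\ell_i-\tau)_+\big\}.$$

If $a_i$ is a median of $\xi_i$, then $E(\xi_i-t)_+\ge(a_i-t)_+/2$. Therefore

$$H(\tau,\ell)\ge\sum_i\Big\{\frac K{2n}\big[\tau+(a_i-\ell_i)_+\big]+E\max(\xi_i,\ell_i)\Big\}.$$

The last expectation is at least $\ell_i$, and it is $o(|\ell_i|)$ as $\ell_i\to-\infty$. Thus $H$ is coercive and has a minimizer $(\tau,\ell)$.

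Let $t_i=\ell_i+\tau$. The subgradient conditions give numbers

$$\epsilon_i\in[P(\xi_i<\ell_i),\,P(\xi_i\le\ell_i)],\qquad\delta_i\in[P(\xi_i>t_i),\,P(\xi_i\ge t_i)]$$

such that

$$\epsilon_i=K\delta_i,\qquad\sum_i\delta_i\le1,\qquad\tau\sum_i\delta_i=\tau. \tag{A.2}$$

Let $A_i\le P_i$ be a measure of mass $\epsilon_i$ that equals $P_i$ on $\{\xi_i<\ell_i\}$ and vanishes on $\{\xi_i>\ell_i\}$. Let $B_i\le P_i$ be a measure of mass $\delta_i$ that equals $P_i$ on $\{\xi_i>t_i\}$ and vanishes on $\{\xi_i<t_i\}$. Then $Q_i=P_i-A_i+KB_i$ is a probability measure with $Q_i\le(1+K)P_i$ and $\|Q_i-P_i\|\le\epsilon_i$. With $J_i=(\xi_i-t_i)_+$,

$$\int f_i\,dQ_i=E\max(\xi_i,\ell_i)-\epsilon_i\ell_i+K(\delta_it_i+EJ_i)=E\max(\xi_i,\ell_i)+\epsilon_i\tau+K\,EJ_i.$$

By (A.2), $\beta^+\equiv\sum_i\int f_i\,dQ_i$ belongs to $\Theta_K$ and equals $H(\tau,\ell)$.

**Step 2: Reduction to bounded variables.** Let $T_i=\min\{\max(\xi_i,\ell_i),t_i\}$ and $\omega_i=T_i-ET_i$. Then $\omega_i$ is a nondecreasing 1-Lipschitz function of $\xi_i$, and $|\omega_i|\le\tau$. Let $S=\sum_i\omega_i$, $J=\sum_iJ_i$ and $D=K(\tau+EJ)$.

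Since $\xi_i\le T_i+J_i$ and $\beta^+\ge\sum_iET_i+D$, it suffices to show that

$$\pi\equiv P(S+J>z\widehat\sigma+D)\le\alpha.$$

If $\operatorname{Var}(S)=0$, then $\pi\le P(J>K\,EJ)\le1/K\le\alpha$. Otherwise, we rescale all variables so that $\operatorname{Var}(S)=1$.

**Step 3: The case $D>4\sqrt\lambda$.** We have $\tau\le D/K$ and $EJ\le D/K$. By the Bernstein and Markov inequalities,

$$\pi\le P(S>D/2)+P(J>D/2)\le\exp\Big(-\frac{D^2/4}{2+D^2/(3K)}\Big)+\frac2K.$$

The fraction in the exponent is at least $\min(D^2/16,\,3K/8)\ge\lambda$. Both terms are thus at most $\alpha/2$.

**Step 4: The case $D\le4\sqrt\lambda$.** Let $b=\min(D,1/z)$, so that $D/(4\sqrt\lambda)\le zb\le1$. By (A.1) and the inequality $e^{-x}\le1-x/2$ on $[0,1]$,

$$\max\{\alpha/2,\ \bar\Phi(z+b)\}\le\alpha\Big(1-\frac{zb}2\Big)\le\alpha-\frac{\alpha D}{8\sqrt\lambda}. \tag{A.3}$$

Since $b\le D$ and $z\le\sqrt{2\lambda}$, Lemma 3.2(a) gives

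$$\pi\le\alpha-\frac{\alpha D}{8\sqrt\lambda}+\frac{C_1\sqrt{2\lambda}\,D}{\alpha K}\le\alpha.\qquad\square$$

### A.4 Lemma 3.2

Let $d\in\mathbb R^n$ have coordinates $d_i=\widehat\beta-\widehat\beta_{-i}$, so that $\widehat\sigma=\|d\|$. By Assumption 1(b), $d$ is a constant vector plus $\sum_j\zeta_j(Y_j)$. Here $\zeta_j(Y_j)\in\mathbb R^n$ has $j$th coordinate $\xi_j$, and $i$th coordinate $(f_j-f_{ij})(Y_j)$ for $i\neq j$. With $Y_j'$ an independent copy of $Y_j$, let

$$F^2=\sum_jE\min\{\|\zeta_j(Y_j)-\zeta_j(Y_j')\|^2,1\}.$$

Lemma B.2 gives

$$P(\widehat\sigma\le3)\le C_0/F. \tag{A.4}$$

**Step 1: Conditioning on the large terms.** By Fubini's theorem, there are constant vectors $\zeta_j^0$ such that

$$\sum_jE\min\{\|\zeta_j(Y_j)-\zeta_j^0\|^2,1\}\le F^2.$$

Let $\mathcal E_j=\{\|\zeta_j(Y_j)-\zeta_j^0\|>1\}$, so that $\sum_jP(\mathcal E_j)\le F^2$. Define $\mathcal G$, $E_{\mathcal G}$, $\bar\omega_j$ and $s^2$ as in Lemma B.4. Recall that $|\bar\omega_j|\le2\tau$ and $E_{\mathcal G}\bar\omega_j^2\le\tau^2$.

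Given $\mathcal G$, each $\zeta_j(Y_j)$ is either constant or bounded. We may therefore define $\bar\zeta_j=\zeta_j(Y_j)-E_{\mathcal G}\zeta_j(Y_j)$ and $L^2=\sum_jE_{\mathcal G}\|\bar\zeta_j\|^2$. Then

$$EL^2\le\sum_jE\big[\|\zeta_j(Y_j)-\zeta_j^0\|^2\,1(\mathcal E_j^c)\big]\le F^2.$$

For a nondecreasing 1-Lipschitz function $h$, we have
$$(h(x)-h(x'))^2\le(h(x)-h(x'))(x-x')\le(x-x')^2.$$
Applying this to two conditionally independent copies of $\xi_j$ gives

$$\operatorname{Var}_{\mathcal G}(\omega_j)\le\operatorname{Cov}_{\mathcal G}(\omega_j,\xi_j)\le\operatorname{Var}_{\mathcal G}(\xi_j).$$

Let $\bar\omega=(\bar\omega_1,\dots,\bar\omega_n)'$ and $\bar d=\sum_j\bar\zeta_j$. Summing over $j$ and using conditional independence, we obtain

$$s^2\le E_{\mathcal G}[\bar\omega'\bar d]\le L^2. \tag{A.5}$$

**Step 2: A quadratic lower bound on $\widehat\sigma^2$.** The vector $d-\bar d$ is $\mathcal G$-measurable. Let $e$ be the unit vector in its direction, with $e=0$ if it vanishes, and let $\Pi=I-ee'$. Then

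$$\widehat\sigma^2\ge\|\Pi d\|^2=\|\Pi\bar d\|^2\ge2\,\bar\omega'\Pi\bar d-\|\bar\omega\|^2.$$

By (A.5), it follows that $\widehat\sigma^2\ge s^2-R$, where

$$R=(\|\bar\omega\|^2-s^2)-2\big(\bar\omega'\bar d-E_{\mathcal G}[\bar\omega'\bar d]\big)+2(e'\bar\omega)(e'\bar d).$$

We bound the conditional second moments of the three pieces.

- First, $\operatorname{Var}_{\mathcal G}(\|\bar\omega\|^2)\le4\tau^2s^2\le4\tau^2L^2$.
- Second, apply Lemma B.3 with $A_i$ equal to $\bar\omega_i$ times the $i$th basis vector and $B_j=\bar\zeta_j$. This gives $\operatorname{Var}_{\mathcal G}(\bar\omega'\bar d)\le8\tau^2L^2$.
- Third, the same lemma with the scalars $A_i=e_i\bar\omega_i$ and $B_j=e'\bar\zeta_j$ bounds the conditional variance of $(e'\bar\omega)(e'\bar d)$ by $8\tau^2L^2$. By the Cauchy–Schwarz inequality, its squared conditional mean is at most $\tau^2L^2$.

Hence $(E_{\mathcal G}R^2)^{1/2}\le(2+2\sqrt8+6)\tau L\le14\tau L$, and

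$$\kappa\equiv E\big[(E_{\mathcal G}R^2)^{1/2}\big]\le14\tau F. \tag{A.6}$$

Given $\mathcal G$, $R$ is a sum of functions of at most two of the $Y_j$.

**Step 3: Proof of (a).** Suppose that $F<4C_0/\alpha$. By Lemma B.4 and (A.6), the probability in (a) is at most $\bar\Phi(z+b)+C\{z\tau(1+F)+EJ\}$. This has the required form.

Suppose instead that $F\ge4C_0/\alpha$. By (A.4), Markov's inequality and Lemma B.1 with $\Gamma=\Gamma_j=0$, the probability is at most

$$P(\widehat\sigma\le3)+P(J>z)+P(S>2z)\le\frac\alpha4+EJ+\bar\Phi(2z)+6.1\tau.$$

By (A.1), $\bar\Phi(2z)\le\alpha e^{-3/2}\le\alpha/4$, which proves (a).

**Step 4: Proof of (b).** We may assume that $\tau\le\varepsilon$. If $F\ge(\varepsilon/\tau)^{1/2}$, the claim follows from (A.4). Otherwise $\tau F\le1$, and (B.1) and (A.6) give

$$P(\widehat\sigma^2\le1-\varepsilon)\le\frac{E|s^2-1|+E|R|}\varepsilon\le\frac{19\tau F}\varepsilon\le19(\tau/\varepsilon)^{1/2}.\qquad\square$$

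### A.5 Theorem 3.3

**(a)** Let $y$ have any distribution in $\mathcal P$, and fix $\epsilon\in(K/m,1)$ and $A>0$. Let $y_i^*=y_i-Aw_iB_i$, where the $B_i$ are independent Bernoulli$(\epsilon)$ variables, independent of $y$. Since $w$ lies in the column space of $W$, the distribution of $y^*$ belongs to $\mathcal P$.

Take any element of $\mathcal N_K$ for this distribution, with densities $q_i=q_i(y_i^*)$. We have $E[q_iB_i]\ge\epsilon-E(1-q_i)_+$ and $\sum_iE(1-q_i)_+\le K$. Therefore

$$\sum_iw_iE[q_iy_i^*]\le(1+K)\sum_i|w_i|\,E|y_i|-A(m\epsilon-K)\min_{i:w_i\ne0}w_i^2.$$

For $A$ large, the right-hand side is below $\beta_0$. Hence $\alpha\ge E\phi(y^*)\ge(1-\epsilon)^mE\phi(y)$. Let $\epsilon\downarrow K/m$.

**(b)** Let $r\ge K$ be an integer and $n=2r^2$. Let $v$ have $r^2$ entries equal to $1$, followed by $r^2$ entries equal to $-1$. Let $X$ be the vector of ones, and let $Z$ span the orthogonal complement of $\{X,v\}$. Then $\widehat\beta=\bar y$, $\widehat u=v(v'y)/n$ and $1-h_{ii}=1/n$, so that

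$$\widehat\beta-\widehat\beta_{-i}=v_i(v'y)/n.$$

Let the $y_i$ be independent Rademacher variables, and let $U_1,U_2$ be their sums over the two halves of the sample. We have $\sup\Theta_K\le2r/n$. On the event $\{U_1=U_2>r\}$, $\widehat\sigma=0$ and $\widehat\beta>2r/n$.

By the Cauchy–Schwarz inequality and the central limit theorem, this event has probability at least $P(r<U_1\le2r)^2/r\ge c_0/r$ for $r\ge r_0$, where $c_0$ and $r_0$ are absolute. So (3.1) forces $\lceil\max(K,r_0)\rceil\ge c_0/\alpha$. $\square$

### A.6 Theorem 3.4

**(a)** Take $K\ge K_\alpha$. Up to the end of Step 3, Section A.3 uses only the nonnegativity of the standard error. We keep its notation and redo Step 4.

Let $\mathcal E_j=\{\xi_j\notin[\ell_j,t_j]\}$. By (A.2), $\sum_jP(\mathcal E_j)\le K+1\equiv F^2$. Define $\mathcal G$, $\bar\omega$ and $s^2$ as in Lemma B.4. Off $\mathcal E_j$, $\xi_j-\omega_j$ is constant. Hence $\xi-\bar\omega$ is $\mathcal G$-measurable, where $\xi=(\xi_1,\dots,\xi_n)'$.

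The vector $(w_i'\widehat u_i)_{i\le n}$ differs from $\xi$ by an element of the subspace $\{(w_i'W_i\theta)_{i\le n}:\theta\in\mathbb R^{p+1}\}$. Let $\Pi_0$ be the orthogonal projection on the span of this subspace and $\xi-\bar\omega$. Its rank is at most $p+2$, and

$$\widehat\sigma_0^2\ge\|(I-\Pi_0)\bar\omega\|^2=s^2-R,\qquad R=(s^2-\|\bar\omega\|^2)+\|\Pi_0\bar\omega\|^2.$$

Given $\mathcal G$, $\|\Pi_0\bar\omega\|^2$ has mean at most $(p+2)\tau^2$. By Lemma B.3, its variance is at most $32(p+2)\tau^4$. Since $Es\le1$, we obtain $\kappa\le2\tau+7(p+2)\tau^2$.

We now use Lemma B.4, (A.3), and the facts that $\tau+EJ=D/K$ and $D\le4\sqrt\lambda$. They give

$$\pi\le\alpha-\frac{\alpha D}{8\sqrt\lambda}+CzD\Big(\frac1{\sqrt K}+\frac{\sqrt\lambda\,(p+2)}{K^2}\Big).$$

This is at most $\alpha$ if $K\ge C_\alpha\sqrt{p+1}$ with $C_\alpha$ large enough.

**(b)** Choose $m\ge2$ so large that $(1-1/m)^{2-\delta}\{1+(m-1)^{-3}\}<1$. Let $Z$ consist of the dummies of $p$ strata of size $m$, and let $X$ equal $x=(m-1,-1,\dots,-1)'$ in each stratum. In stratum $g$, let the first outcome be a Rademacher variable $\eta_g$ and the others be zero. The $\eta_g$ are independent.

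Then $\widehat\beta=\sum_g\eta_g/(pm)$ has variance $\sigma^2=1/(pm^2)$, and $\sup\Theta_K\le2K\sigma/\sqrt p$. The residuals in stratum $g$ are $(\eta_g/m-\widehat\beta)x$, and $h_{ii}\le1/m+1/p$. Since $\sum_g(\eta_g/m-\widehat\beta)^2\le p/m^2$,

$$\widehat\sigma_\delta^2/\sigma^2\le(1-1/m)^2\{1+(m-1)^{-3}\}(1-1/m-1/p)^{-\delta}.$$

For large $p$, this is at most $\nu^2$ for some fixed $\nu<1$. If $K\le(1-\nu)z_\alpha\sqrt p/4$, the probability in (b) is at least $P(\widehat\beta/\sigma>z_\alpha(1+\nu)/2)$, whose limit exceeds $\alpha$. The HC1 factor tends to $(1-1/m)^{-1}$, so the argument for $\delta=1$ also covers HC1. $\square$

### A.7 Corollary 3.5

Normalize $\sigma=1$, fix $t>0$ and let $r=t+\Lambda(t)/t$. It suffices to prove both bounds with $r$ in place of $\rho$, and we may assume that $r\le1/2$.

Let $\omega_i$ be $x_i$ clipped to $[-t,t]$ and then centered, and let $J_i=|x_i-\omega_i|$. Then

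$$|\omega_i|\le2r,\qquad EJ\le2\Lambda(t)/t\le2r,\qquad\widehat\beta-\beta\le S+J.$$

Also, $\operatorname{Var}(\widehat\beta-S)\le\Lambda(t)\le r^2/4$, so the standard deviation of $S$ is at least $1-r/2$. After rescaling, Lemma 3.2(a) with $b=0$ gives the first bound.

For the second, we may assume that $r\le\varepsilon/2$. Then $1-\varepsilon\le(1-\varepsilon/2)\operatorname{Var}(S)$, and Lemma 3.2(b) applies. $\square$

### A.8 Corollary 3.6

Replacing $w_i$ by $V^{-1/2}w_i$, we may take $V=I_k$. The variable $\widetilde u_i=\widehat u_i/(1-h_{ii})$ equals $y_i$ minus a linear function of the other outcomes.

Fix $\delta,\varepsilon>0$, and partition the unit sphere into $N=N(k,\delta)$ cells of diameter at most $\delta$. Let $I_l$ be the set of $i$ such that $w_i\ne0$ and $w_i/\|w_i\|$ lies in cell $l$. Let $s_l^2=\sum_{i\in I_l}\|w_i\|^2\operatorname{Var}(y_i)$, so that $\sum_ls_l^2=k$.

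The statistic $\sum_{i\in I_l}\|w_i\|y_i$ satisfies Assumption 1 with leave-one-out differences $\|w_i\|\widetilde u_i1(i\in I_l)$. Along any subsequence with $s_l^2>\varepsilon$, it satisfies Lindeberg's condition. By Corollary 3.5, with probability tending to one,

$$\sum_{i\in I_l}\|w_i\|^2\widetilde u_i^2\ge s_l^2-\varepsilon\quad\text{for all }l.$$

For a unit vector $a$ and a nonempty $I_l$, let $c_l(a)\in[0,1]$ be the minimum of $(a'w_i)^2/\|w_i\|^2$ over $i\in I_l$. It is within $2\delta$ of each of these ratios. On the event above, for all $a$ simultaneously,

$$a'\widehat Va\ge\sum_lc_l(a)(s_l^2-\varepsilon)\ge1-2\delta k-N\varepsilon.$$

Choosing $\delta$ small and then $\varepsilon$ small proves the first claim. The second follows from the Lindeberg–Feller theorem. $\square$

### A.9 Theorem 3.7

Let $d=p+1$. The determinant is linear in its first column, and the term in $Z^g\gamma$ contributes zero. Hence

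$$\xi_g(b)=\det(W^{g\prime}[u^g,Z^g])+(\beta-b)\det(W^{g\prime}W^g).$$

For any vectors $V_i\in\mathbb R^d$, multilinearity gives

$$\det\Big(\sum_iW_iV_i'\Big)=\sum\det[\,W_{i_1}V_{i_11},\dots,W_{i_d}V_{i_dd}\,],$$

where the sum runs over ordered tuples of distinct indices in the block. Terms with a repeated index vanish because two columns are proportional. If $V_i$ is a function of observation $i$, the columns of each term are independent, so expectations can be taken column by column.

Take $V_i=(u_i,Z_i')'$. The first column has mean zero, so $E\xi_g(\beta)=0$. Part (a) follows from Theorem 3.1 and Lemma 2.1, applied to $\sum_g\xi_g(\beta)$ with leave-one-out statistics $\sum_{g'\ne g}\xi_{g'}(\beta)$.

For (b), let $N=\det(\Sigma)\,m!/(m-d)!$ and write $\xi_g(b)/N=A_g+(\beta-b)B_g$. Both $A_g$ and $B_g$ are U-statistics of order $d$ with square-integrable kernels, and their means are $0$ and $1$.

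Given observation $i_1$, a term in the expansion of $NA_g$ has mean $\det[W_{i_1}u_{i_1},E(W_1Z_1')]=\psi_{i_1}\det\Sigma$, by Cramer's rule. Given any other single observation, it has mean zero. The Hoeffding decomposition thus yields

$$A_g=\frac1m\sum_{i\in g}\psi_i+R_g,\qquad ER_g=0,\qquad ER_g^2=O(m^{-2}),\qquad\operatorname{Var}(B_g)=O(m^{-1}).$$

For $b=\beta-hn^{-1/2}$, we obtain

$$\sqrt m\,\xi_g(b)/N=m^{-1/2}\sum_{i\in g}\psi_i+r_g,\qquad r_g=\sqrt m\,R_g+hG^{-1/2}B_g.$$

By independence across blocks, $G^{-1/2}\sum_gr_g\to h$ and $G^{-1}\sum_gr_g^2\to0$ in probability. The variables $(m^{-1/2}\sum_{i\in g}\psi_i)^2$ are i.i.d. across blocks and uniformly integrable in $m$. Their average therefore tends to $E\psi_1^2$ in probability, and the result follows. $\square$

## B Technical lemmas

The first lemma follows from Theorem 2.1, inequality (2.5), of Chen and Shao (2007).

**Lemma B.1.** *Let $Y_1,\dots,Y_n$ be independent and $U=\sum_jg_j(Y_j)$, with $Eg_j=0$ and $\sum_jEg_j^2=1$. Let $\Gamma$ be a function of $Y_1,\dots,Y_n$, and let $\Gamma_j$ be such that $Y_j$ is independent of $(\Gamma_j,U-g_j)$. Then*

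$$\sup_x|P(U+\Gamma\le x)-\Phi(x)|\le6.1\sum_jE|g_j|^3+E|U\Gamma|+\sum_jE|g_j(\Gamma-\Gamma_j)|.$$

The next lemma is a dimension-free form of the Kolmogorov–Rogozin inequality. We include a proof, which follows the method of Esseen (1968).

**Lemma B.2.** *Let $\zeta_1,\dots,\zeta_n$ be independent random vectors in a Euclidean space, with independent copies $\zeta_j'$. Let $F^2=\sum_jE\min\{\|\zeta_j-\zeta_j'\|^2,1\}$. For every constant vector $a$,*
$$P\Big(\Big\|a+\sum_j\zeta_j\Big\|\le3\Big)\le C_0/F,\qquad C_0=8e^{9/2}.$$

*Proof.* We may assume that $F>0$. Let $d=a+\sum_j\zeta_j$. It suffices to show that $Ee^{-\|d\|^2/2}\le8/F$.

Let $g$ be a standard normal vector, $\varphi_j$ the characteristic function of $\zeta_j$, and $\nu$ the sum of the distributions of the $\zeta_j-\zeta_j'$. Since $|\varphi_j|\le\exp\{-(1-|\varphi_j|^2)/2\}$,

$$Ee^{-\|d\|^2/2}\le E\prod_j|\varphi_j(g)|\le E\exp\Big\{-\frac12\int(1-\cos g'x)\,d\nu(x)\Big\}.$$

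Apply Jensen's inequality with the probability measure $F^{-2}\min(\|x\|^2,1)\,d\nu(x)$. With $N$ a standard normal variable, the right-hand side is at most

$$\sup_{r>0}E\exp\Big\{-\frac{F^2(1-\cos rN)}{2\min(r^2,1)}\Big\}.$$

Split the real line into the cells $\{t:|rt-2\pi l|\le\pi\}$, $l\in\mathbb Z$. On cell $l$, $1-\cos rt\ge2(rt-2\pi l)^2/\pi^2$. The Lebesgue integral of the exponential over a cell is therefore at most $\pi^{3/2}\min(r,1)/(Fr)$.

On each of the three central cells, the normal density is at most $0.4$. On any other cell, it is at most its average over the adjacent cell closer to zero. Its suprema over the cells thus sum to at most $1.2+r/(2\pi)$. The product of the two bounds is at most $8/F$. $\square$

**Lemma B.3.** *Let $(A_j,B_j)$, $j\le n$, be independent pairs of bounded mean-zero vectors. Then*

$$\operatorname{Var}\Big(\sum_{i,j}A_i'B_j\Big)\le2\sum_{i,j}E(A_i'B_j)^2.$$

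*Proof.* The variables $A_j'B_j$, for $j\le n$, and $A_i'B_j+A_j'B_i$, for $i<j$, are pairwise uncorrelated. Add their variances and use $(a+b)^2\le2a^2+2b^2$. $\square$

For the last lemma, let $Y_1,\dots,Y_n$ be independent. Let $\omega_j$ and $J_j\ge0$ be functions of $Y_j$, with $E\omega_j=0$, $|\omega_j|\le\tau$ and $\sum_jE\omega_j^2=1$. Denote their sums by $S$ and $J$.

Let $\mathcal E_j$ be an event determined by $Y_j$, with $\sum_jP(\mathcal E_j)\le F^2$. Let $\mathcal G$ be the σ-field that records, for each $j$, whether $\mathcal E_j$ occurs and, if it does, the value of $Y_j$. The $Y_j$ remain independent given $\mathcal G$. Write $E_{\mathcal G}$ for the conditional expectation, and let

$$\bar\omega_j=\omega_j-E_{\mathcal G}\omega_j,\qquad\mu=E_{\mathcal G}S,\qquad s^2=\sum_jE_{\mathcal G}\bar\omega_j^2.$$

**Lemma B.4.** *We have*

$$E\mu^2\le4\tau^2F^2,\qquad Es^2\le1,\qquad E|s^2-1|\le4\tau^2F^2+\tau^2F. \tag{B.1}$$

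*Suppose further that $\widehat s\ge0$ satisfies $\widehat s^2\ge s^2-R$, where, given $\mathcal G$, $R$ is a sum of square-integrable functions of at most two of the $Y_j$. Let $\kappa=E[(E_{\mathcal G}R^2)^{1/2}]$. Then, for $z\ge0$ and $b\in[0,1]$,*

$$P(S+J>z\widehat s+b)\le\bar\Phi(z+b)+C\{\tau(1+F)+z\kappa+EJ\}.$$

*Proof.* The variables $E_{\mathcal G}\omega_j$ are independent. Each is bounded by $\tau$ and constant off $\mathcal E_j$, so its variance is at most $4\tau^2P(\mathcal E_j)$. This bounds $E\mu^2$. Next, $Es^2=1-E\mu^2$. The variable $s^2=\sum_j1(\mathcal E_j^c)\operatorname{Var}(\omega_j|\mathcal E_j^c)$ has variance at most $\tau^4F^2$. This proves (B.1).

For the second claim, we may assume that $\tau(1+F)\le1$, so that $E|s^2-1|\le5\tau F$. Condition on $\mathcal G$, and suppose that $s^2\ge1/2$. Since $\widehat s\ge s-|R|/s$, the event of interest implies

$$U+\Gamma>z+\frac{b-\mu}s,\qquad\text{where}\quad U=\sum_j\frac{\bar\omega_j}s,\quad\Gamma=\frac Js+\frac{z|R|}{s^2}.$$

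Let $R^{(j)}$ be $R$ with $Y_j$ replaced by a conditionally independent copy, and let $\Gamma_j=(J-J_j)/s+z|R^{(j)}|/s^2$. The Hoeffding decomposition of $R$ has order at most two, so

$$\sum_jE_{\mathcal G}(R-R^{(j)})^2\le4E_{\mathcal G}R^2.$$

By the Cauchy–Schwarz inequality,

$$E_{\mathcal G}|UR|+\sum_jE_{\mathcal G}\big|(\bar\omega_j/s)(R-R^{(j)})\big|\le3(E_{\mathcal G}R^2)^{1/2}.$$

Moreover, $J_j$ is conditionally independent of $U-\bar\omega_j/s$, and $|\bar\omega_j|\le2\tau$. Hence

$$E_{\mathcal G}[|U|J]+\sum_jE_{\mathcal G}[|\bar\omega_j/s|J_j]\le(1+4\tau/s)\,E_{\mathcal G}J.$$

Finally, $\sum_jE_{\mathcal G}|\bar\omega_j/s|^3\le2\tau/s$ and $|(b-\mu)/s-b|\le\sqrt2|\mu|+|s^2-1|$. By Lemma B.1, the conditional probability of the event is at most

$$\bar\Phi(z+b)+C\big\{\tau+|\mu|+|s^2-1|+z(E_{\mathcal G}R^2)^{1/2}+E_{\mathcal G}J\big\}.$$

Taking $C\ge2$, this bound also holds when $s^2<1/2$, since it then exceeds one. Taking expectations and using (B.1) completes the proof. $\square$
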